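\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Curves of metrics with the same curvature]{Algebraic curves of conformal metrics with the same Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M,g)$ be a closed surface with $\chi(M)\le0$, and let $f\ge 0$ be a smooth function which vanishes somewhere but not identically. Let $X$ be a compact real algebraic plane curve, generic at infinity, with arbitrary singularities. We prove that there are smooth functions $K$, arbitrarily $C^1$-close to $-f$, for which a copy of $X$ is a union of connected components of the set of conformal metrics with Gauss curvature $K$. On the sphere, functions with this property are uniformly dense among those that are positive somewhere. No symmetry is involved. It follows that a finite planar graph occurs in the solution set of the prescribed curvature problem if and only if all its vertices have even degree.
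\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed connected surface with Gauss curvature $K_g$, and let $K$ be a smooth function on $M$. The metric $e^{2u}g$ has curvature $K$ exactly when
\begin{equation}\label{KW}
\Delta_gu+Ke^{2u}-K_g=0\quad\text{in }M.
\end{equation}
We write $\cM(K)$ for the set of solutions, with the topology of uniform convergence. The prescribed curvature problem asks when this set is non-empty and what its structure is. This paper concerns the second question.

Suppose that $\chi(M)<0$ and that $f$ is smooth, with
\begin{equation}\label{f}
f\ge0,\qquad f\not\equiv0,\qquad \min_Mf=0.
\end{equation}
Then $\cM(-f)$ is a single point, by the work of Berger \cite{Be} and Kazdan and Warner \cite{KW}. A small positive part destroys uniqueness. For small $\lambda>0$, Ding and Liu \cite{DL} found a second point of $\cM(\lambda^2-f)$. Its bubbling was analyzed by Borer, Galimberti and Struwe \cite{BGS}; see also \cite{St}. Del Pino and Rom\'an \cite{dPR} then placed bubbles at any chosen set of non-degenerate zeros of $f$, so that $m$ such zeros give at least $2^m$ solutions. On the sphere, solutions are counted by the degree formula of Chang, Gursky and Yang \cite{CGY}, and Anderson \cite{An} has studied $u\mapsto K$ as a Fredholm map.

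All these results count solutions, and for generic $K$ solutions are isolated. The continuous families that we know of in the literature are orbits of conformal transformations preserving $K$. When $\chi(M)<0$ the conformal group is finite, so one may ask whether a conformal metric is then always locally determined by its curvature. Equation \eqref{KW} is analytic in $u$. A non-isolated solution therefore lies on an analytic arc of solutions, and this imposes infinitely many conditions on $K$.

We show that these conditions can be met arbitrarily close to the regime of uniqueness, and that the shape of the family can be prescribed. Let $P(\xi_1,\xi_2)$ be a real polynomial of degree $d$. We call $P$ \emph{admissible} if its top degree part $P_d$ vanishes on $d$ distinct lines of $\C^2$, none of them real. Then
\[X=\{\xi\in\R^2:P(\xi)=0\}\]
is compact, and we assume it is non-empty. We say that $X$ \emph{occurs in} $\cM(K)$ if there is a real-analytic embedding $\xi\mapsto u_\xi$ of a neighborhood of $X$ into $C^2(M)$ such that $\{u_\xi:\xi\in X\}$ is an open and closed subset of $\cM(K)$.

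\begin{teo}\label{main}
Let $\chi(M)\le0$, let $f$ satisfy \eqref{f}, and let $U$ be a neighborhood of a zero $p$ of $f$. For every admissible $P$ and every $\varrho>0$ there is $K\in C^\infty(M)$ such that
\[K=-f\ \text{ outside }U,\qquad \|K+f\|_{C^1}<\varrho,\]
and $X$ occurs in $\cM(K)$.
\end{teo}

The metrics are large ones, with a single spherical bubble in $U$ which moves along the curve while the curvature function stays fixed. If $\chi(M)<0$ and no non-trivial conformal transformation preserves $f$, then for small $\varrho$ no two of them are isometric. Indeed, an isometry would be a conformal transformation preserving $K$. The same phenomenon is present in Nirenberg's problem.

\begin{teo}\label{sphere}
Let $M=S^2$, let $K_*\in C^\infty(S^2)$, and let $U$ be a neighborhood of a point $p$ with $K_*(p)>0$. For every admissible $P$ and every $\varrho>0$ there is a smooth $K$, equal to $K_*$ outside $U$, such that $\|K-K_*\|_\infty<\varrho$ and $X$ occurs in $\cM(K)$.
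\end{teo}

\begin{cor}\label{graphs}
Let $M$ be a closed orientable surface with any conformal structure. A finite planar graph is homeomorphic to an open and closed subset of $\cM(K)$ for some smooth $K$ if and only if all its vertices have even degree.
\end{cor}

The functions $K$ produced by the proof are smooth but not analytic. A separate and much simpler argument shows that analyticity does not restore finiteness.

\begin{teo}\label{analytic}
On every closed Riemann surface of positive genus there is a real-analytic $K$ such that $\cM(K)$ contains a circle.
\end{teo}

We do not describe the rest of $\cM(K)$. We also do not know whether non-planar graphs, or families of dimension two, can occur when $\chi(M)<0$.

The proof starts, as in \cite{dPR}, by gluing a bubble to a nonlinear Green's function. As in \cite{CY}, the problem then reduces to finding the critical points of a function $E$ of three variables. We must adjust $K$ so that $\nabla E$ vanishes identically on $X$. Variations of $K$ act on $E$ through an operator with analytic kernel, which has no right inverse losing only finitely many derivatives. To get around this we let the parameters of the bubble be complex. The conformal factor then develops poles on the real surface. Where the curvature is constant, the solution can be continued through these poles, and variations of $K$ placed next to them act as Cauchy integrals along the boundary of a domain in the complex curve $\{P=0\}$. This gives a right inverse with finite loss. We conclude by a Newton scheme in which the complex domain shrinks while the support of the corrections grows.

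The iteration follows the general pattern of \cite{Mo}. The closest results in spirit are the constructions of Zoll metrics by Guillemin \cite{Gu} and of Zoll families of minimal hypersurfaces by Ambrozio, Marques and Neves \cite{AMN}. There the linearized operator is a Radon transform, which smooths only to finite order. Realization theorems for semilinear equations, such as that of Pol\'a\v cik \cite{Po}, allow the whole nonlinearity to be chosen, whereas here only its coefficient is free.

Theorems \ref{main} and \ref{sphere} are proved together in Sections \ref{s2}--\ref{s7}. The last section proves the other two statements.

\section{Bubbles with complex parameters}\label{s2}
Let $S^2\subset\R^3$ be the unit sphere, with points $x=(x',x_3)$. All dot products are complex bilinear, and $\C^2=\C^2\times\{0\}\subset\C^3$. The metric $v^{-2}g_{S^2}$ has curvature
\[\mathcal K[v]=v^2+v\Delta v-\nabla v\cdot\nabla v .\]
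On affine functions, $\mathcal K[a+b\cdot x]=a^2-b\cdot b$. The bubbles are
\[\ell_\xi(x)=\frac{1+\xi\cdot x}{\sqrt{1-\xi\cdot\xi}},\qquad \xi\in\C^3,\quad \xi\cdot\xi\notin[1,\infty).\]
The tangent space at $\ell_\xi$ to the quadric $\{a^2-b\cdot b=1\}$ is spanned by the functions $\xi_j+x_j$, $j=1,2,3$.

If $\xi\in\C^2$ has linearly independent real and imaginary parts, let $Z(\xi)\in\R^2$ be the solution of $1+\xi\cdot Z=0$. The map $Z$ sends each punctured line of $\{P_d=0\}$ diffeomorphically onto $\R^2\setminus\{0\}$. On these lines $|\operatorname{Im}\xi|\ge5h|\operatorname{Re}\xi|$, for some $h\in(0,1/5)$ which we now fix. If such a $\xi$ has $\xi\cdot\xi\in[1,\infty)$, then its real and imaginary parts are orthogonal and $|Z|^2=|\operatorname{Re}\xi|^{-2}\le1-25h^2$. Hence $\ell_\xi$ is defined on the compact set
\[\{0\}\cup\{\xi\ne0: P_d(\xi)=0,\ |Z(\xi)|^2\ge1-9h^2\},\]
and its zeros, which satisfy $x'=Z(\xi)$, lie in $\{|x_3|\le3h\}$. We fix a small open neighborhood $\cU\subset\{|\xi_3|<1/2\}$ of this set in $\C^3$, invariant under conjugation, such that
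\[\ell_\xi(x)\ne0\qquad\text{for }\xi\in\overline\cU,\ |x_3|\ge4h .\]
On $\{x_3\ge4h\}$ we define $\log\ell_\xi$ by continuation from the north pole, where we take the principal logarithms of $1+\xi_3$ and $1-\xi\cdot\xi$. We fix $\Lambda$ with $|\log \ell_\xi|\le\Lambda-1$ there.

Next we fix smooth real functions $\psi=(\psi_1,\psi_2,\psi_3)$, supported in $\{x_3<-4h\}$, such that
\begin{equation}\label{psi}
\det\Big(\int_{S^2}\psi_l\,\ell_\xi^{-3}(\xi_j+x_j)\Big)_{j,l}\neq0\qquad\text{for all }\xi\in\overline\cU .
\end{equation}
Mollifications of the Dirac mass at the south pole and of its two first derivatives will do. Indeed, an affine function vanishing to second order at that pole is a multiple of $1+x_3$, and $1+x_3$ is not in the span of the $\xi_j+x_j$ because $\xi_3\ne1$. We put
\[m(\xi)=\int_{S^2}\psi\,\ell_\xi^{-2}\in\C^3 .\]
By \eqref{psi}, $m$ is invertible near $0$. Finally, let $D$ be the union of a closed disc in $\{4h<x_3<1\}$ and its reflection in the equator.

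\section{A first approximation and the reduction to the sphere}\label{s3}
Let $y$ be the stereographic coordinate which vanishes at the south pole, and let $\omega_0$ be the round area form. Let $R$ be large, so that the cap $S_R=\{|y|\ge R\}$ lies in $\{x_3>4h\}\setminus D$, and put $\Gamma=\partial S_R$.

In the setting of Theorem \ref{main}, $f$ vanishes to second order at $p$. After a $C^1$-small change in $U$, we may assume that $f=0$ on a conformal disc $\{|z|<1\}\subset U$ centered at $p$. Let $\eta\ge0$ be a cut-off function supported in this disc and equal to $1$ for $|z|\le1/2$. The singular problem
\[\Delta_gG-fe^{2G}+4\pi\delta_p-K_g=0\]
has a solution $G=-2\eta\log|z|+G_0$ with $G_0$ smooth. In fact, $G_0$ must solve $\Delta_gG_0-fe^{2G_0}=f_1$ for a smooth $f_1$ with $\int f_1=2\pi\chi(M)-4\pi<0$, and this is solvable by \cite{KW}. On the disc, $e^{2G}g=e^{2\vartheta}|z|^{-4}|dz|^2$ with $\vartheta$ harmonic. Our first approximation is the smooth metric
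\[g_\ve=e^{2G+2b}g,\qquad b=-\log(1+\ve^2\eta|z|^{-2}).\]
Its curvature $K_\ve$ equals $-f$ outside the disc and is $O(\ve^2)$ in $C^1$ inside it. We put $y=z/\ve$ and $\omega=\omega'=K_\ve\,dA_{g_\ve}$. Then $\omega=\omega_0$ for $|z|\le1/2$.

In the setting of Theorem \ref{sphere}, after a uniformly small change and a scaling we may assume that $K_*=1$ near $p$. We identify $M$ conformally with $S^2$ so that $\{|y|<1/\ve\}\subset U\cap\{K_*=1\}$. We let $g_\ve$ be the round metric, $K_\ve=K_*$, $\omega=\omega_0$ and $\omega'=K_*\omega_0$.

In both cases we look for $K=kK_\ve$, where $k-1$ is supported in $\{|y|<R\}$. The metric $e^{2w}g_\ve$ has this curvature if and only if
\begin{equation}\label{M}
-\Delta w\,dA+\omega=ke^{2w}\omega'\quad\text{in }M.
\end{equation}
This is the Euler--Lagrange equation of
\[J_k(w)=\int_M\big(\nabla w\cdot\nabla w\,dA+2w\,\omega-ke^{2w}\omega'\big).\]
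We first eliminate the outer region $M_R=M\setminus\{|y|<R\}$.

\begin{lema}\label{outer}
Fix $R$ large and let $\ve$ be small. For $\phi\in C(\Gamma;\C)$ with $\|\phi\|_\infty<\Lambda$, there are a solution $w^M[\phi]$ of \eqref{M} in $M_R$ and a solution $w^S[\phi]$ of $-\Delta w+1=e^{2w}$ in $S_R$, both equal to $\phi$ on $\Gamma$ and bounded by $\Lambda+1$. They are holomorphic in $\phi$, commute with conjugation, and are unique within a fixed uniform distance. As $\ve\to0$,
\[w^M[\phi]-w^S[\phi]\to0\quad\text{in }C^\infty(\{2R\le|y|\le3R\}),\text{ uniformly in }\phi.\]
\end{lema}

\begin{proof}
The Dirichlet Green operator of $S_R$ has norm $O(R^{-2})$ on $L^\infty$. The contraction principle therefore gives $w^S$, and also $w^M$ in the case of the sphere.

In the other case, let $\sigma=fe^{2G}dA_g$ and $\omega^+=\omega+\sigma=-\Delta b\,dA$. Let $\mathcal G$ and $\mathcal H$ be the Green and Poisson operators of $w\mapsto-\Delta w\,dA+2w\sigma$ in $M_R$. The problem reads
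\[w=\mathcal H\phi+\mathcal G\big[(e^{2w}-1)\omega^+\big]-\mathcal G\big[(e^{2w}-1-2w)\sigma\big].\]
By the maximum principle, $|\mathcal H\phi|\le\Lambda\,\mathcal H1\le\Lambda$ and $0\le\mathcal G\sigma\le1/2$. Moreover $\mathcal G\omega^+=b-\mathcal H(b|_\Gamma)$ and $|\omega^+|\le\omega^++C\ve^2dA_g$, so that $\mathcal G|\omega^+|\le2R^{-2}+C\ve^2$. A bounded solution of the homogeneous equation in $M\setminus\{p\}$ is zero. Hence $\mathcal H1$ and $\mathcal G|\omega^+|$ tend to zero uniformly on $\supp\sigma$. If $\gamma$ is small, $R$ is large and then $\ve$ is small, the right-hand side is thus a contraction of
\[\{\|w\|_\infty\le\Lambda+1,\ \ |w|\le\gamma\text{ on }\supp\sigma\},\]
and its image satisfies these bounds with $\Lambda+1/2$ and $\gamma/2$. This gives $w^M$.

For the last assertion take $\ve\to0$ and arbitrary data $\phi_\ve$. The difference $w=w^M-w^S$ is bounded and vanishes on $\Gamma$. It satisfies $|\Delta w|\le2e^{2\Lambda+2}|w|$ on sets which exhaust $S_R$ minus the pole. Any locally uniform limit extends across the pole, and it vanishes because the Green operator of $S_R$ is small. Interior estimates finish the proof.
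\end{proof}

Using a fixed cut-off, interpolate between $w^M[\phi]$ on $\{|y|\le2R\}$ and $w^S[\phi]$ on $\{|y|\ge3R\}$. Call the result $\widetilde w$, and put
\[\kappa[\phi]=e^{-2\widetilde w}(1-\Delta\widetilde w)-1 .\]
This function is supported in $\{2R\le|y|\le3R\}$ and is holomorphic in $\phi$. It tends to zero in $C^\infty$ as $\ve\to0$, uniformly in $\phi$. By uniqueness in the small cap, the solutions of
\begin{equation}\label{S}
-\Delta W+1=\big(k+\kappa[W|_\Gamma]\big)e^{2W}\quad\text{in }S^2
\end{equation}
with $|W|<\Lambda$ on $S_R$ coincide there with $\widetilde w$. Each of them gives a solution of \eqref{M}, namely $w=W$ on $\{|y|\le R\}$ and $w=w^M[W|_\Gamma]$ on $M_R$. Conversely, by local uniqueness in Lemma \ref{outer}, every solution of \eqref{M} close to such a $w$ arises in this way. The choice $\kappa=0$ corresponds to $M=S^2$ and $K_*\equiv1$, and is allowed below.

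\section{The finite dimensional reduction and its continuation}\label{s4}
Put $r=6d+10$ and $s=r+2$, so that $H^s(S^2)\subset C^r(S^2)$. We write $\|\kappa\|=\sup_\phi\|\kappa[\phi]\|_{H^{s+1}}$. Consider the projected problem for $W\in H^s$ and $c\in\C^3$,
\begin{equation}\label{LS}
-\Delta W+1=\big(k+\kappa[W|_\Gamma]+c\cdot\psi\big)e^{2W},\qquad\int_{S^2}\psi e^{2W}=m(\xi).
\end{equation}
When $k=1$, $\kappa=0$ and $\xi=0$, its linearization at $(0,0)$ is invertible, by \eqref{psi} and because $\ker(\Delta+2)$ is spanned by the $x_j$. So there is a small ball $B\Subset\cU$ centered at $0$, of radius at most $1/4$, with the following property. For $\xi\in B$ and for $\|k-1\|_{H^{s+1}}$ and $\|\kappa\|$ small, \eqref{LS} has a unique small solution $(W_\xi,c_\xi)$, holomorphic in $\xi$ and $k$.

Let $w_\xi$ be the corresponding function on $M$. We define
\[v_\xi=e^{-W_\xi},\qquad E(\xi)=J_k(w_\xi).\]
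At $w_\xi$, the differential of $J_k$ equals that of $w\mapsto c_\xi\cdot\int\psi e^{2w}$. It follows that
\begin{equation}\label{grad}
\nabla E=\sum_jc_j\nabla m_j,\qquad \frac{d}{dt}\Big|_{t=0}E_{k+tk'}(\xi)=-\int_{S^2}k'v_\xi^{-2}.
\end{equation}
For real $k$, the real critical points of $E$ thus give solutions of \eqref{M}. Every solution near one of these is of the same form, with $\xi=m^{-1}(\int\psi e^{2w})$. The same formula shows that $\xi\mapsto w_\xi$ is an embedding.

We now continue $(v_\xi,c_\xi)$ to values of $\xi$ for which $v_\xi$ has zeros.

\begin{lema}\label{ext}
There are constants $A\ge1$ and $\gamma_1,C>0$ with the following property. Let $k=1+\sum_{i=0}^nk_i$ and $1/4>\delta_0>\dots>\delta_n>0$ satisfy
\[\gamma:=\|\kappa\|+\sum_i\delta_i^{-A}\|k_i\|_{H^{s+1}}\le\gamma_1 .\]
Then $(v_\xi,c_\xi)$ extends to a $C^r$ map $\cU\to H^s\times\C^3$ such that:
\begin{enumerate}
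\item[(i)] Its $C^r$ distance from $(\ell_\xi,0)$ is at most $C\gamma$. In the supremum norm, it is $C$-Lipschitz with respect to $(\kappa,k_0,\dots,k_n)$ measured in the norm defining $\gamma$.
\item[(ii)] On the open set where $|v_\xi|>\delta_i$ on $\supp k_i$ for every $i$, it is holomorphic in $\xi$ and in complex factors multiplying the $k_i$.
\item[(iii)] If the $k_i$ are real, it commutes with conjugation.
\item[(iv)] If $\sum_i\delta_i^{j-3}\|k_i\|_{C^{j+1}}\le C_j$ for all $j\ge0$, then
\[\|v_\xi\|_{C^{j+1}}+\|\nabla_\xi v_\xi\|_{C^{j+1}}\le C_j'\,\delta_n^{-j},\]
with $C_j'$ independent of $n$, the $\delta_i$ and $\ve$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\mathring\nabla^2v$ be the trace-free Hessian. Since $\dv\mathring\nabla^2v=\frac12d(\Delta v+2v)$, we have the identity, familiar from Obata's argument,
\begin{equation}\label{obata}
\dv\big(v^{-1}\mathring\nabla^2v\big)=\tfrac12v^{-2}\,d\,\mathcal K[v].
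\end{equation}
On $S^2$ the divergence is elliptic and injective on trace-free symmetric tensors, so it has a left inverse $\mathcal D$ of order $-1$. Let $\Pi$ be the $L^2$ projection onto affine functions, which form the kernel of $\mathring\nabla^2$. There is an operator $\mathcal B$ of order $-2$ with $\mathcal B\mathring\nabla^2=1-\Pi$.

Let $\Theta:\C\to\C$ be a smooth function which commutes with conjugation and equals $v^{-2}$ for $|v|\ge1$. Put $\Theta_i(v)=\delta_i^{-2}\Theta(v/\delta_i)$. For $v$ near $\ell_\xi$ set
\[\beta=v^{-2}d(\kappa+c\cdot\psi)+\sum_i\Theta_i(v)\,dk_i,\]
where $\kappa$ is evaluated at $-\log\ell_\xi-\log(v/\ell_\xi)$ on $\Gamma$. This makes sense because $\ell_\xi\neq0$ on the supports of $\kappa$ and $\psi$. Consider the system
\begin{equation}\label{sys}
\begin{gathered}
\int\beta(\nabla x_j)=0\quad(j=1,2,3),\qquad (1-\Pi)v=\tfrac12\mathcal B(v\,\mathcal D\beta),\\
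\int(v^2-2\nabla v\cdot\nabla v)=\int(k+\kappa+c\cdot\psi),\qquad\int\psi v^{-2}=m(\xi).
\end{gathered}
\end{equation}
For $\gamma=0$ it has the solution $(\ell_\xi,0)$, and the linearization there is triangular. The first equation determines $c$, by \eqref{psi} and the formula
\[\dv(\ell_\xi^{-2}\nabla x_j)=-2(1-\xi\cdot\xi)^{-1/2}\ell_\xi^{-3}(\xi_j+x_j).\]
The second then determines $(1-\Pi)v$. The third determines $\Pi v$ modulo the span of the $\xi_j+x_j$, and the fourth determines the rest, again by \eqref{psi}. So the linearization is invertible, uniformly on $\overline\cU$.

For a suitable $A$, the map $v\mapsto\Theta_i(v)$ has $C^{r+1}$ norm at most $C\delta_i^{-A}$ on bounded subsets of $H^s$. The implicit function theorem now gives a unique solution of \eqref{sys} near $(\ell_\xi,0)$, and it satisfies (i) and (iii). Under the condition in (ii) the system is holomorphic near the solution, which proves (ii).

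For $\xi\in B$, the solution of \eqref{LS} has $|v|>1/4$ and $\mathcal K[v]=k+\kappa+c\cdot\psi$. It satisfies \eqref{sys} by \eqref{obata} and integration by parts; the first equation is the Kazdan--Warner identity. The two solutions therefore agree on $B$.

We prove (iv) by induction on $j$, the case $j=0$ being contained in (i). If the bounds hold below $j$, then $\|\Theta_i(v)\|_{C^l}\le C\delta_i^{-2}\delta_n^{-l}$ for $l\le j$, by the chain rule. For $\nabla_\xi\Theta_i(v)$ the same holds with $\delta_i^{-3}$. Hence $\beta$ and $\nabla_\xi\beta$ are $O(\delta_n^{-j})$ in $C^j$. The second equation in \eqref{sys} gains one derivative and gives the bounds for $j$.
\end{proof}

\section{The linearized operator along the complex curve}\label{s5}
We replace $P(\xi)$ by $t^dP(\xi/t)$, with $t>0$ small and fixed. This changes $X$ by a homothety and leaves $P_d$ unchanged. Let $Y$ be the normalization of the complex curve $\{P=0\}\subset\C^2$; it may be disconnected. We denote a point of $Y$ and its image by the same letter $\xi$. Outside $\frac12B$ the curve consists of $d$ disjoint smooth ends $Y_1,\dots,Y_d$, close to the lines of $\{P_d=0\}$. In particular $X\subset\frac12B$, and $Y$ retracts onto $Y\cap B$. On each $Y_i$ the function $\zeta=\xi_1$ is a coordinate, and $Z$ is a diffeomorphism onto a set containing $\{0<|Z|\le1\}$.

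Let $Y'\subset\cU$ be the compact set obtained from $Y$ by removing $\{|Z|^2<1-5h^2\}$ from each end. For $x$ in the band $\Sigma=\{-2h\le x_3\le-h/2\}$, the function $\xi\mapsto\ell_\xi(x)$ has exactly $d$ zeros in $Y'$. They are simple, and there is one in each end, given by $Z(\xi)=x'$.

Now let $v_\xi(x)$ be any function close to $\ell_\xi(x)$ in $C^r(\cU\times S^2)$. It has corresponding zeros $\tau_1(x),\dots,\tau_d(x)$, and the maps $\tau_i:\Sigma\to Y_i$ are embeddings which are $C^r$-close to those of $\ell$. For $h\le a\le3h/2$ let $\Gamma_a=\{x_3=-a\}$, and let $\Omega_a(v)\subset Y'$ be the compact region bounded by the curves $\tau_i(\Gamma_a)$. It increases with $a$ and contains $Y\cap B$, and each of its components meets $B$. Since the zeros are non-degenerate and the $\tau_i$ are uniformly bi-Lipschitz, there is $c_0>0$ such that, for $\xi\in\Omega_a(v)$ and $0<\delta<h/2$,
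\begin{equation}\label{low}
|v_\xi(x)|\ge c_0\delta\ \text{ if }x_3\le-a-\delta,\qquad |v_\xi(x)|\ge c_0\ \text{ if }|x_3|\ge4h .
\end{equation}
For the same reason, if $a-\delta\ge h$,
\begin{equation}\label{incl}
\Omega_{a-\delta}(\widetilde v)\subset\Omega_a(v)\qquad\text{whenever }\|\widetilde v-v\|_\infty\le c_0\delta .
\end{equation}

\begin{prop}\label{lin}
There are $\gamma_2,C>0$ with the following property. Let $\|v-\ell\|_{C^r}\le\gamma_2$, $h\le a\le3h/2$ and $\Omega=\Omega_a(v)$. Assume that $v$ is holomorphic in $\xi$ in a neighborhood of $\Omega\cup B$ in $\C^3$. Let $F$ be a $\C^3$-valued function, holomorphic near $\Omega$ in $Y$, which agrees on $Y\cap B$ with the gradient of a holomorphic function on $B$. Then there is a distribution $T$ on $S^2$, supported in $\Gamma_a\cup D$, such that
\[F(\xi)=\langle T,\nabla_\xi v_\xi^{-2}\rangle\quad\text{in the interior of }\Omega,\qquad\|T\|_{H^{-s}}\le C\sup_\Omega|F| .\]
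\end{prop}

It is essential that $C$ does not depend on the size of the neighborhoods in which $v$ and $F$ are holomorphic.

\begin{proof}
Put $N=3d$, and write $|S|_j=\sum_{l\le j}|\nabla^lS(x)|$ for a function $S$ on $S^2$. For a $\C^3$-valued measure $\mu$ with compact support in the interior of $\Omega$, let $\mu(F)=\int F\cdot d\mu$ and
\[S_\mu(x)=\mu\big(\nabla_\xi v_\xi^{-2}(x)\big),\qquad|S_\mu|_*=\max_{\Gamma_a}|S_\mu|_N+\max_D|S_\mu| .\]
We shall prove that
\begin{equation}\label{dual}
|\mu(F)|\le C\sup_\Omega|F|\;|S_\mu|_* .
\end{equation}
The Hahn--Banach theorem then extends $S_\mu\mapsto\mu(F)$ to a distribution $T$ of order $N$ on $\Gamma_a\cup D$. Taking point masses for $\mu$ gives the assertion.

\medskip
STEP 1. \emph{Decomposition of $S_\mu$.} By Behnke and Stein \cite{BS}, an open Riemann surface has a Cauchy kernel $\mathcal C(\zeta,\xi)\,d\zeta$. This is a differential in the first variable and a function in the second, holomorphic off the diagonal, where it has a simple pole of residue one. We take it to be zero between different components of $Y$. The function $\varphi(\zeta)=\int\mathcal C(\zeta,\xi)\,d\mu(\xi)$ is holomorphic in each end, off $\supp\mu$. For $F$ holomorphic near $\Omega$,
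\begin{equation}\label{cauchy}
\mu(F)=\frac1{2\pi i}\int_{\partial\Omega}\varphi\cdot F\,d\zeta .
\end{equation}
For $x$ near $\Gamma_a$, the function $\nabla_\xi v_\xi^{-2}(x)$ is meromorphic near $\Omega$, with poles of order at most three at the $\tau_i(x)$. So there are unique vectors $A_{il}(x)\in\C^3$ such that
\[\nabla_\xi v_\xi^{-2}(x)=\sum_{i=1}^d\sum_{l=0}^2A_{il}(x)\,\partial_\zeta^l\mathcal C(\tau_i(x),\xi)+\rho(x,\xi),\]
with $\rho$ holomorphic in $\xi$ near $\Omega$. The $A_{il}$ are rational expressions in derivatives of $v$ of order at most three at $(\tau_i(x),x)$. They are therefore $C^{r-3}$-close to those of $\ell$.

For $x\in\Gamma_a$ and $j\le N$, the derivative $\nabla^j_x\rho$ is uniformly bounded on $\Omega$. To see this, note that it is obtained by removing the polar parts from a quotient $n_j/v^{3+j}$. Here $n_j$ is holomorphic on $\Omega$ and bounded in $C^{r-j-1}$, and $v$ has uniformly simple zeros. Taylor's formula at $\tau_i(x)$, applied along paths in $\Omega$, gives the bound, since $\partial\Omega$ is uniformly $C^2$. Using \eqref{cauchy} we obtain
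\begin{equation}\label{dec}
\Big|S_\mu-\sum_iS_i\Big|_N\le C\max_{\partial\Omega}|\varphi|\ \text{ on }\Gamma_a,\qquad S_i:=\sum_{l=0}^2A_{il}\cdot\varphi^{(l)}(\tau_i).
\end{equation}

\medskip
STEP 2. \emph{Separation of the terms $S_i$.} We use an elimination like the one for abelian relations in web geometry. Let $V_i$ be the complex vector field obtained by rotating $\nabla\tau_i$ through a right angle, so that $V_i\tau_i=0$. We claim that, with uniform lower bounds,
\begin{equation}\label{web}
d\tau_i\wedge d\tau_j\ne0\ \ (i\ne j),\qquad\det(A_{i2},V_iA_{i2},V_i^2A_{i2})\ne0 .
\end{equation}
It suffices to check this for $v=\ell$. With $\xi=\tau_i(x)$, differentiating $1+\xi\cdot x=0$ shows that $d\tau_i$ is a non-zero multiple of $\xi\cdot dx$. Distinct points of the affine line $\{1+\xi\cdot x'=0\}$ are linearly independent, and $x'$ is a coordinate on $\Sigma$. This gives the first condition. The second is unchanged when $V_i$ and $A_{i2}$ are multiplied by non-vanishing functions. We may thus take $A_{i2}=x$ and $V_i=\xi\times x$. Since $V_i\xi=0$ and $\xi\cdot x=-1$, we get $V_i^2x=-\xi-(\xi\cdot\xi)x$. The determinant is then $\pm(1-\xi\cdot\xi)\ne0$.

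Put $\Phi_i=|\varphi(\tau_i)|+|\varphi'(\tau_i)|$. We have $V_i^jS_i=\sum_l(V_i^jA_{il})\cdot\varphi^{(l)}(\tau_i)$. By \eqref{web}, the equations with $j=0,1,2$ express $\varphi''(\tau_i)$ linearly in terms of
\[S_i,\quad V_iS_i,\quad V_i^2S_i,\quad\varphi(\tau_i),\quad\varphi'(\tau_i).\]
The equation with $j=3$ then expresses $V_i^3S_i$ in terms of the same quantities. Differentiating these two relations, we find
\begin{equation}\label{jets}
\begin{gathered}
|\varphi^{(l)}(\tau_i)|\le C(|S_i|_l+\Phi_i)\quad(2\le l\le N),\\
|V_i^3S_i|_{N-3}\le C(|S_i|_{N-1}+\Phi_i).
\end{gathered}
\end{equation}
Regard the derivatives of $S_i$ of order $N$, in local coordinates, as a binary form of degree $N$. By the second inequality it lies within $C(|S_i|_{N-1}+\Phi_i)$ of the three-dimensional space of multiples of $(d\tau_i)^{N-2}$. The sum of these $d$ spaces is direct. Indeed, the dual statement is that a binary form of degree $3d$ can have arbitrary $2$-jets at $d$ distinct points of the projective line. Define
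\[\|\mu\|_j=\max_{\Gamma_a}\sum_i(|S_i|_j+\Phi_i).\]
Together with \eqref{dec}, we have shown that
\begin{equation}\label{semi}
\|\mu\|_N\le C\big(|S_\mu|_*+\|\mu\|_{N-1}\big).
\end{equation}

\medskip
STEP 3. \emph{The kernel.} Let $\cN$ be the space of continuous functionals on $\cO(Y)^3$ which annihilate the gradients of all polynomials on $\C^3$. We claim that $\cN$ is finite dimensional, and that its elements are represented by measures with compact support in $Y\cap B$.

Let $Y_*\subset Y\cap B$ be a finite set which meets every component of $Y$ and contains all points over singularities of the curve. Suppose that $F\in\cO(Y)^3$ vanishes to a sufficiently high order on $Y_*$, and that $F\cdot d\xi$ has zero integral along all paths with endpoints in $Y_*$. These are finitely many linear conditions, given by measures in $Y\cap B$. Then $F\cdot d\xi$ has a primitive vanishing to high order on $Y_*$. A function on $Y$ with such vanishing descends to the curve. By Cartan's Theorem B it is the restriction of an entire function $Q_0$, which may be taken to vanish to high order at the singular points. Now $(F_1,F_2)-\nabla Q_0$ annihilates the tangent of the curve, so it equals $Q_1\nabla P$, where $Q_1$ also vanishes to high order over the singular points. Extending $Q_1$ and $F_3$ to $\C^2$, we see that $F$ is the restriction of $\nabla(Q_0+Q_1P+\xi_3F_3)$. Thus $\cN$ annihilates $F$, and the claim follows.

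We fix such representatives, depending linearly on $\nu\in\cN$. By Taylor expansion they annihilate gradients of holomorphic functions on $B$. In particular $S_\nu=0$, and $\nu(F)=0$ for the function $F$ of the proposition.

Next let $v=\ell$, and let $\mu$ be a measure on $\partial\Omega_a(\ell)$ with $S_\mu=0$ on $D$. We claim that $\mu$ defines an element of $\cN$. At $\xi_3=0$,
\[\nabla_\xi\ell_\xi^{-2}=\Big(\nabla_{\xi_1,\xi_2}\frac{1-\xi\cdot\xi}{(1+\xi\cdot x')^2},\ -2x_3\frac{1-\xi\cdot\xi}{(1+\xi\cdot x')^3}\Big).\]
Since $D$ is symmetric in $x_3$, the two corresponding parts of $S_\mu$ vanish separately on an open set of values of $x'$. Apart from the factor $x_3$, they are analytic in the disc $|x'|^2<1-a^2$. Expanding at $x'=0$, we find that $\mu$ annihilates the gradient of $(1-\xi\cdot\xi)Q$ for every polynomial $Q$. The image of $\Omega_a(\ell)$ in $\C^3$ is polynomially convex, because its complement in the curve has no bounded component. Moreover $1-\xi\cdot\xi\ne0$ on it. The claim now follows from the Oka--Weil theorem.

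\medskip
STEP 4. \emph{Compactness.} We show that, if $\gamma_2$ is small,
\begin{equation}\label{modN}
\inf_{\nu\in\cN}\|\mu-\nu\|_N\le C|S_\mu|_* .
\end{equation}
Applying \eqref{cauchy} to $\mu-\nu$ then gives \eqref{dual}.

If \eqref{modN} fails, there are $v_n\to\ell$, $a_n\to a$ and $\mu_n$ such that $\|\mu_n\|_N$ is bounded, $|S_{\mu_n}|_*\to0$, and $\|\mu_n-\nu\|_N\ge1$ for all $\nu\in\cN$. Parametrize $\Gamma_{a_n}$ by the longitude. By \eqref{jets}, the quantities which enter $\|\mu_n\|_{N-1}$ are uniformly Lipschitz, and we may assume that they converge uniformly. The boundary measures in \eqref{cauchy} then converge to a measure $\mu$ on $\partial\Omega_a(\ell)$ with $S_\mu=0$ on $D$. By Step 3, after subtracting a fixed $\nu$ from all the $\mu_n$, we may assume that $\mu$ annihilates $\cO(Y)^3$.

By Runge's theorem on $Y$ and \eqref{cauchy}, $\varphi_n\to0$ locally uniformly in $Y_i\setminus\Omega_a(\ell)$. Apply Cauchy's theorem between $\partial\Omega_{a_n}(v_n)\cap Y_i$ and a fixed curve further out. It shows that the limit of the boundary values of $\varphi_n$ has zero integral against $\zeta^jd\zeta$ for every $j\in\mathbb Z$. That limit is therefore zero.

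Each quantity in $\|\mu_n\|_{N-1}$ is obtained from these boundary values by an ordinary differential operator of order at most $N+1$, with coefficients bounded in $C^{N+1}$. So these quantities tend to zero as distributions, and hence uniformly. Now \eqref{semi} gives $\|\mu_n\|_N\to0$, a contradiction.
\end{proof}

\section{The nonlinear iteration}\label{s6}
We begin with the leading term of $k-1$. For a smooth function $q$ supported in the projection of $D$, and $\xi\in B\cap\C^2$, let
\[I_j[q](\xi)=\int q(x')(1+\xi\cdot x')^{-j}\,dx'.\]
Integration by parts gives
\[\xi_lI_{j+1}[q]=\tfrac1jI_j[\partial_lq],\qquad I_{j+1}[q]=I_j\big[q-\tfrac1j\dv(qx')\big].\]
Fix $q\ge0$, $q\not\equiv0$. By these rules, $P^2I_{2d+2}[q]=I_2[q_1]$ for some $q_1$ with $\supp q_1\subset\supp q$. The function $\widehat k=-\frac12|x_3|q_1(x')$ is supported in $D$. The integral $H(\xi)=-\int\widehat k\,\ell_\xi^{-2}$ is even in $\xi_3$, and
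\begin{equation}\label{H}
H=(1-\xi\cdot\xi)\,I_{2d+2}[q]\,P^2\quad\text{on }\{\xi_3=0\}.
\end{equation}
Thus $\nabla H=0$ on $Y\cap B$.

\begin{prop}\label{newton}
If $\theta>0$ is small, and $\ve$ is small depending on $\theta$, there is a smooth real function $k$, equal to $1$ near $S_R$, such that
\[\|k-1-\theta\widehat k\|_{H^{s+1}}\le C\theta^{5/4},\qquad\nabla E=0\ \text{ on }Y\cap B .\]
For fixed $\theta$, these functions are bounded in $C^\infty$ as $\ve\to0$.
\end{prop}

\begin{proof}
Put $L=A+2s+4$, and define
\[\delta_0^{6L}=\theta,\qquad\delta_{n+1}=\delta_n^{3/2},\qquad a_0=3h/2,\qquad a_{n+1}=a_n-3\delta_n .\]
Then $a_n\ge h$ if $\theta$ is small. We construct real functions $k_0=\theta\widehat k,k_1,k_2,\dots$, vanishing near $S_R$, such that
\begin{equation}\label{ki}
\begin{gathered}
\|k_i\|_{C^j}\le C_j\delta_i^{6L-j-s-2}\quad(j\ge0),\\
\supp k_i\subset\{x_3\le-a_i-\delta_{i-1}\}\cup\{|x_3|\ge4h\}\quad(i\ge1).
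\end{gathered}
\end{equation}
All constants are independent of $n$, $\theta$ and $\ve$. Under \eqref{ki}, Lemma \ref{ext} applies to $1+k_0+\dots+k_n$, with $\gamma$ as small as we please and with the hypothesis of (iv). Let $(v^n,c^n)$ be the resulting map, and put
\[\Omega_n=\Omega_{a_n}(v^n),\qquad F_n=\sum_jc^n_j\nabla m_j,\qquad e_n=\sup_{\Omega_n}|F_n| .\]
By \eqref{low} and \eqref{ki},
\begin{equation}\label{margin}
|v^n_\xi|\ge2\delta_i\quad\text{on }\supp k_i,\qquad\xi\in\Omega_n,\ i\le n .
\end{equation}
So $v^n$ and $F_n$ are holomorphic near $\Omega_n$. Along with \eqref{ki}, we prove by induction that
\begin{equation}\label{en}
e_n\le\delta_n^{9L}.
\end{equation}

For $n=0$, take first $\kappa=0$ and $k=1+t\widehat k$. No truncation is needed on $D$, so $F_0$ is holomorphic and bounded for $\xi\in\cU$ and $t$ in a fixed disc. It vanishes at $t=0$. Its $t$-derivative there equals $\nabla H=0$ on $Y\cap B$, by \eqref{grad}, and hence vanishes on $Y'$. Restoring $\kappa$, we get $e_0\le C\theta^2+C\|\kappa\|$. This gives \eqref{en} for small $\ve$.

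Suppose that step $n$ is complete. Proposition \ref{lin} gives a distribution $T$ which represents $F_n$. By Lemma \ref{ext}(iii) we may replace $T$ by its real part. Let $\Pi_n$ be the projection onto spherical harmonics of degree at most $1/\delta_{n+1}$. Let $\eta_n$ equal $1$ near $\Gamma_{a_n}\cup D$, be supported within distance $\delta_n$ of this set, and satisfy $\|\eta_n\|_{C^j}\le C_j\delta_n^{-j}$. We define
\[k_{n+1}=\eta_n\Pi_nT .\]
Then
\begin{equation}\label{next}
\|k_{n+1}\|_{C^j}\le C_je_n\delta_{n+1}^{-j-s-2},
\end{equation}
and \eqref{ki} holds for $i=n+1$.

Let $\Omega'=\Omega_{a_n-2\delta_n}(v^n)$. For $\xi\in\Omega'$ we have $|v^n_\xi|\ge c_0\delta_n$ on $\supp\eta_n$. By Lemma \ref{ext}(iv), the function $\Psi_\xi=\eta_n\nabla_\xi(v^n_\xi)^{-2}$ is $O(\delta_n^{-3-j})$ in $C^j$. Therefore, for every $j$,
\begin{equation}\label{smooth}
\Big|F_n(\xi)-\int k_{n+1}\nabla_\xi(v^n_\xi)^{-2}\Big|=|\langle T,(1-\Pi_n)\Psi_\xi\rangle|\le C_je_n\delta_n^{j/2-s-3}.
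\end{equation}

To estimate the quadratic error we may assume $e_n>0$. Apply Lemma \ref{ext} with the additional term $tk_{n+1}$, for complex $t$ with $|t|\le t_n:=\delta_{n+1}^L/e_n$. Note that $t_n\ge2$. By \eqref{next}, $v$ changes by at most $C\delta_{n+1}$, which is much smaller than $\delta_n$. In view of \eqref{margin} and the lower bound on $\supp\eta_n$, the condition in Lemma \ref{ext}(ii) holds on $\Omega'$ for all these $t$. Thus $\sum c_j\nabla m_j$ is bounded and holomorphic in $(\xi,t)$ there. Its $t$-derivative at $0$ is $-\int k_{n+1}\nabla_\xi(v^n_\xi)^{-2}$. This holds on $Y\cap B$ by \eqref{grad}, and on $\Omega'$ by analytic continuation. By Cauchy's estimate, the second order remainder at $t=1$ is $O(t_n^{-2})$.

By \eqref{incl}, $\Omega_{n+1}\subset\Omega'$. Together with \eqref{smooth}, after renaming $j$, this gives
\begin{equation}\label{rec}
e_{n+1}\le C\delta_n^{-3L}e_n^2+C_j\delta_n^{j}e_n\qquad\text{for every }j .
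\end{equation}
With $j\ge6L$ we obtain $e_{n+1}\le C\delta_n^{15L}\le\delta_{n+1}^{9L}$, which closes the induction.

If $e_n\le\delta_n^{l}$ for all large $n$, where $l\ge9L$, then \eqref{rec} gives $e_n\le\delta_n^{l+1}$ for all large $n$. So $e_n$ decays faster than any power of $\delta_n$, uniformly in $\ve$. By \eqref{next}, the series $k=1+\sum k_i$ converges in $C^\infty$. By \eqref{ki},
\[\sum_{i\ge1}\|k_i\|_{H^{s+1}}\le C\delta_1^{5L}=C\theta^{5/4}.\]
Finally, $\nabla E=\lim F_n=0$ on $Y\cap B$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sphere}}\label{s7}
Let $k$ be given by Proposition \ref{newton}, and put $K=kK_\ve$. In Theorem \ref{sphere}, $K-K_*=O(\theta)$. In Theorem \ref{main}, $K+f$ is supported in the disc, where it equals $K_\ve(z)k(z/\ve)$, and this is $O(\ve)$ in $C^1$. So $K$ has the required closeness. All points of $X$ are critical points of $E$. By Section \ref{s4}, it remains to prove that $E$ has no other real critical points near $X$.

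\medskip
STEP 1. \emph{The directions in the plane.} The complex curve $\{P=0\}$ is reduced and smooth at infinity. It is therefore connected, and so is its part in $B$. Hence $E$ takes a constant value $e$ on that part, and
\begin{equation}\label{Q}
E(\xi_1,\xi_2,0)=e+QP^2
\end{equation}
with $Q$ holomorphic. By \eqref{grad}, $\nabla E=\theta\nabla H+o(\theta)$ on $B$, if $\ve$ is small depending on $\theta$. Thus $E-e-\theta H=o(\theta)$. Division by $P^2$ is continuous for locally uniform convergence, so \eqref{H} shows that $Q>0$ on $X$ for small $\theta$. We fix such a $\theta$.

\medskip
STEP 2. \emph{For small $\ve$, the real Hessian of $E$ has a negative eigenvalue at every point of $X$.} Otherwise we let $\ve\to0$ and pass to a subsequence. We obtain $\kappa=0$, a smooth, positive and non-constant $k$, and a critical point $\xi\in X$ of the corresponding $E$ with non-negative Hessian. The function $W=W_\xi$ solves $-\Delta W+1=ke^{2W}$ on $S^2$.

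Consider the quadratic form $\int(|\nabla\phi|^2-2ke^{2W}\phi^2)$. On the subspace $\{\int\psi e^{2W}\phi=0\}$ it is non-degenerate of index one. Indeed this holds for $k=1$ and $W=0$, by \eqref{psi}, and $B$ and $k-1$ are small. Differentiating \eqref{LS} shows that the functions $\partial_{\xi_j}W$ span a complement which is orthogonal for the form. On this complement the form is half the Hessian of $E$. Its total index is therefore one.

This means that the metric $ke^{2W}g_{S^2}$, whose area is $4\pi$, has first non-zero eigenvalue at least $2$. Hersch's theorem \cite{He} states that $\lambda_1\cdot\text{Area}\le8\pi$ for every metric on $S^2$, with equality only for round metrics. So $ke^{2W}=e^{2W'}$, where $-\Delta W'+1=e^{2W'}$. Then $W-W'$ is harmonic and $k$ is constant, a contradiction.

\medskip
STEP 3. \emph{Conclusion.} Let $\xi^0\in X$. If $\nabla P(\xi^0)\ne0$, then by Steps 1 and 2 the Hessian has both a positive and a negative eigenvalue. Near $\xi^0$ the critical set lies in a smooth curve, so it coincides with $X$.

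Suppose that $\nabla P(\xi^0)=0$. The function $\partial_3E(\xi_1,\xi_2,0)$ is divisible by $P$. Together with \eqref{Q}, this shows that the only entry of the Hessian which can be non-zero is $\partial_3^2E$. By Step 2 it is negative, so $E$ is strictly concave in $\xi_3$ near $\xi^0$. Let $\xi$ be a nearby real critical point. An analytic function is locally constant on its critical set, so $E(\xi)=e$. By concavity,
\[e=E(\xi)\ge E(\xi_1,\xi_2,0)=e+QP^2,\]
and the inequality is strict unless $\xi_3=0$. Since $Q>0$, we conclude that $\xi\in X$. \qed

\section{Proof of Corollary \ref{graphs} and Theorem \ref{analytic}}
\begin{proof}[Proof of Corollary \ref{graphs}]
By Lyapunov--Schmidt reduction, $\cM(K)$ is locally homeomorphic to a finite dimensional real-analytic set. The link of a point in such a set has even Euler characteristic, by Sullivan \cite{Su}. So the degrees must be even.

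Conversely, draw the graph in $\{|\xi|<1\}$ with smooth edges, so that near a vertex of degree $2j$ it consists of $j$ straight lines. Its faces can be colored with two colors. It is therefore the zero set of a smooth function which is positive for $|\xi|\ge1$ and has non-zero gradient along the edges. Near each vertex we take this function to be a product of the corresponding linear forms, or plus or minus the squared distance if the vertex is isolated.

Fix $J$ larger than $2$ and than all the degrees. A $C^J$-small perturbation with the same $J$-jets at the vertices has a homeomorphic zero set, as one sees in polar coordinates at each vertex. Approximate the function in this sense on $\{|\xi|\le2\}$ by a polynomial. Then add
\[(|\xi|^2/2)^n\prod_{\text{vertices }\xi^0}|\xi-\xi^0|^{2J}\]
with $n$ large. The sum is positive for $|\xi|\ge1$, its top degree part is $|\xi|^d$, and its zero set is homeomorphic to the graph. A further small perturbation, again preserving the jets, makes the linear factors of the top degree part distinct. The polynomial is then admissible, and Theorem \ref{main} or \ref{sphere} applies.
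\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Take $g$ of constant curvature. Let $\Phi:M\to S^2$ be holomorphic of degree $n\ge1$, and put $\alpha=\chi(M)/(2n)\le0$. Write $\langle\cdot\rangle$ for the average over rotations about the $x_3$-axis. We first find analytic functions $K_0$ and $V$ on $S^2$ with
\begin{equation}\label{base}
-\Delta V+\alpha=K_0e^{2V},\qquad K_0=\langle K_0\rangle,\qquad V\ne\langle V\rangle .
\end{equation}
With $\rho_t=\alpha+2tx_3$, consider the equation
\begin{equation}\label{bif}
-\Delta w=\rho_t\Big(\frac{e^{2w}}{\langle e^{2w}\rangle}-1\Big),\qquad\langle w\rangle=0,\quad w\text{ even in }x_2 .
\end{equation}
A non-zero analytic solution gives \eqref{base}, with $V=tx_3+w$ and $K_0=\rho_te^{-2tx_3}/\langle e^{2w}\rangle$.

We work with the norm $\sum_j\frac1{j!}\sup_{\mathcal R}\|\mathcal R^jw\|_\infty$, where $\mathcal R$ ranges over the unit generators of rotations. It defines a Banach algebra of analytic functions which contains the polynomials and on which $\langle\cdot\rangle$ is bounded. Convolution with a zonal kernel commutes with rotations, so its norm on this algebra is at most the $L^1$ norm of the kernel. Thus $\Delta^{-1}$ is a norm limit of finite rank operators with polynomial range, both in this algebra and in $C(S^2)$. It follows that $1+2\Delta^{-1}\rho_t$ is Fredholm of index zero on the subspace in \eqref{bif}, with the same kernel as in $C(S^2)$.

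On this subspace the lowest eigenvalue of $-\Delta-2\rho_t$ is simple, by separation of variables. It is concave in $t$, equals $2-2\alpha>0$ at $t=0$, and tends to $-\infty$ as $t\to\infty$. It therefore crosses zero with non-zero derivative. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives non-zero solutions of \eqref{bif}.

Let $\mathcal J$ be the Jacobian of $\Phi$. Since $\int_M\alpha\mathcal J=2\pi\chi(M)$, there is an analytic $u_0$ with $-\Delta_gu_0+K_g=\alpha\mathcal J$. For each rotation $O$ about the $x_3$-axis, the function $u_0+V\circ O\circ\Phi$ solves \eqref{KW} with the same analytic function
\[K=\mathcal Je^{-2u_0}\,K_0\circ\Phi .\]
Since $\Phi$ is onto and $V\ne\langle V\rangle$, these solutions form a circle.
\end{proof}

\end{document}
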